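# A sharp Lipschitz threshold for Dirichlet problems of mean curvature type in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the Serrin condition for a prescribed mean curvature $H(x,z)$ fails at a boundary point of a bounded domain in an arbitrary Riemannian manifold $M^n$. If $H$ is non-decreasing in $z$ or has a sign, we find smooth boundary data of arbitrarily small oscillation and with gradient less than $1/\sqrt{n-1}$ for which the Dirichlet problem has no solution. The constant is optimal, and this decides the borderline case of a theorem of Williams. Apart from one equality case, the obstruction is local and also holds for bounded continuous $H$ with no sign or monotonicity. The equality case is a true exception: every smooth bounded domain carries a smooth $H$ for which all $C^1$ data are solvable. For Lipschitz data and Lipschitz $H$ there is no exception.

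## 1. Introduction

Let $M$ be a smooth Riemannian manifold of dimension $n\ge2$ and let $\Omega\subset M$ be a domain. Bounded will mean relatively compact. Given $H\in C^0(\overline\Omega\times\mathbb R)$, the graph of $u$ in $M\times\mathbb R$ has mean curvature $H$ when
$$\mathcal Mu:=\operatorname{div}\frac{\nabla u}{W}=nH(x,u),\qquad W=\sqrt{1+|\nabla u|^2}.\tag{1}$$
The Dirichlet problem with data $\varphi$ asks for $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ satisfying (1) and equal to $\varphi$ on $\partial\Omega$. Let $\mathcal H$ be the mean curvature of $\partial\Omega$ for the inner normal. The *strong Serrin condition* is
$$(n-1)\mathcal H(y)\ge n\sup_{z\in\mathbb R}|H(y,z)|\qquad\text{for all }y\in\partial\Omega.\tag{2}$$
Throughout the paper,
$$K=\frac1{\sqrt{n-1}}.$$

In $\mathbb R^n$, the necessity of such a condition goes back to Finn [6], Jenkins–Serrin [10] and Serrin [12]. Alvarez and Sa Earp [2] proved that if (2) fails at $y_0$, then some smooth datum has no solution. They assume that $\Omega$ is bounded and avoids the cut locus of $y_0$, and that $H$ both has a sign and is non-decreasing in $z$. They also require the radial curvatures from $y_0$ to be at most $K_0$, where either $K_0\le0$ or $\overline\Omega$ lies within distance $\pi/(2\sqrt{K_0})$ of $y_0$. Their datum is a narrow peak, with no bound on its slope.

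Slopes were studied by Williams [16] for the minimal surface equation on bounded $C^2$ domains of $\mathbb R^n$. He proved existence for data with Lipschitz constant $L<K$ and small oscillation, and gave non-existence results for $L>K$. Schulz–Williams [11] and Bergner [3] treated prescribed mean curvature in $\mathbb R^n$. Aiolfi–Nunes–Sauer–Soares [1] extended the existence result for minimal graphs to Riemannian manifolds. We know of no earlier result at $L=K$.

Our main theorem, combined with the existence results [16, Cor. 1] and [10, Th. 1], completes this picture.

**Theorem 1 (sharp Williams-type solvability criterion).** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain and $L>0$. The equation $\mathcal Mu=0$ is solvable for all $L$-Lipschitz data of sufficiently small oscillation if, and only if, $L<K$ or $\Omega$ is mean convex.*

The main theorem uses the following terms.

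**Definition 2.** Fix $y_0\in\partial\Omega$ and $k\in\mathbb R$. A function $\varphi\in C^\infty(M)$ is *$\varepsilon$-admissible* if $\varphi-k$ has compact support in $B_\varepsilon(y_0)$, $|\varphi-k|<\varepsilon$ and $|\nabla\varphi|<K$. A *solution in an open set $B$* with data $\varphi$ is a function in $C^2(\Omega\cap B)\cap C^0(\overline\Omega\cap B)$ that satisfies (1) and equals $\varphi$ on $\partial\Omega\cap B$.

**Theorem 3 (main theorem).** *Let $\partial\Omega$ be of class $C^2$ near $y_0$, let $H\in C^0(\overline\Omega\times\mathbb R)$, and suppose that for some $k\in\mathbb R$*
$$(n-1)\mathcal H(y_0)<n|H(y_0,k)|.\tag{3}$$
*Assume one of the following:*

*(a) $n|H(y_0,k)|>-(n-1)\mathcal H(y_0)$;*

*(b) $n|H(y_0,k)|<-(n-1)\mathcal H(y_0)$, and*
$$H(x,z)\operatorname{sgn}z\ \text{ is bounded below for $x$ near $y_0$ and }z\in\mathbb R;\tag{4}$$

*(c) $\Omega$ is bounded, and $H$ is non-decreasing in $z$ or does not change sign.*

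*Then for every $\varepsilon>0$ there is an $\varepsilon$-admissible $\varphi$ for which the Dirichlet problem has no solution. In cases (a) and (b) there is not even a solution in $B_\varepsilon(y_0)$.*

Case (c) contains the theorem of [2]. It needs no geometric hypothesis and only one of the two hypotheses on $H$. In cases (a) and (b) the domain may be unbounded and no comparison principle is available. Condition (4) holds whenever $H$ is bounded or non-decreasing in $z$.

**Corollary 4.** *Let $\partial\Omega$ be $C^2$ and let $H$ be bounded and continuous. If all smooth data are solvable, then at each $y\in\partial\Omega$ either the inequality in (2) holds, or $nH(y,\cdot)$ is constant and equal to $\pm(n-1)\mathcal H(y)$.*

Indeed, by (a) and (b), inequality (3) at $(y,k)$ forces $n|H(y,k)|=-(n-1)\mathcal H(y)$. Then $\mathcal H(y)<0$, so (3) holds for every $k$, and $H(y,\cdot)$ is constant by continuity.

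The remaining equality case disappears if the data are allowed to be Lipschitz.

**Theorem 5.** *Let $\partial\Omega$ be $C^2$ near $y_0$. Let $H$ be continuous and locally Lipschitz in $x$, locally uniformly in $z$. If (3) holds, there are a point $y\in\partial\Omega$, arbitrarily close to $y_0$, and a $K$-Lipschitz function $\varphi$ on $M$ such that no neighbourhood of $y$ carries a solution with data $\varphi$.*

## 2. Further sharp solvability criteria

Let $\mathcal L$ be the class of functions $\varphi_1+\varphi_2$ on $M$, where $\varphi_1$ is $C^1$ and $\varphi_2$ has Lipschitz constant less than $K$. Call $\varphi$ *locally solvable* if every point of $\partial\Omega$ has a neighbourhood carrying a solution with data $\varphi$. The threshold $K$ turns out to be the same for every manifold, domain and equation.

**Theorem 6 (sharp local solvability criterion).** *Let $\partial\Omega$ and $H$ be smooth, with $\partial_zH\ge0$.*

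1. *Every $\varphi\in\mathcal L$ is locally solvable.*
2. *All $K$-Lipschitz data are locally solvable if, and only if, (2) holds. In that case all continuous data are locally solvable.*

It is natural to expect that (3) alone implies non-existence for some smooth datum. This is false on every smooth bounded domain that is not mean convex.

**Theorem 7.** *Let $\Omega$ be a bounded domain with smooth non-empty boundary. There is a bounded $H\in C^\infty(\overline\Omega\times\mathbb R)$, with $nH=-(n-1)\mathcal H$ on $\partial\Omega\times\mathbb R$, such that the Dirichlet problem has infinitely many solutions for every $\varphi\in\mathcal L$.*

Thus the equality case cannot be added to (a) and (b), and the hypothesis on $H$ in (c) cannot be dropped. Also, the data in Theorem 5 cannot be taken $C^1$ or with a smaller Lipschitz constant, even if only global non-existence is asked for.

**Remark 8.** Two points are left open. We do not know whether (4) can be removed from (b). Without it, truncating $H$ still excludes all solutions obeying a bound prescribed in advance. We also do not know whether Theorem 5 holds for every continuous $H$.

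## 3. Proof of the main non-existence theorem

We study the solution by its distance from the cylinder $\partial\Omega\times\mathbb R$, a point of view familiar from the work of Simon [14] and Williams [16]. The Laplacian of this distance is bounded below by a positive constant, up to error terms, as in the obstacle problem. For that problem near planar corners, see Shahgholian [13]. The constant $K$ enters because $z^2-K^2|x'|^2$ is harmonic in $\mathbb R^n$.

**Coordinates.** For $y\in\partial\Omega$ near $y_0$, take normal coordinates centred at $y$ in which $\Omega=\{x_n>f(x')\}$, with $f(0)=0$ and $Df(0)=0$. Put $t=x_n-f(x')$ and use $x=(x',t)$ as $C^2$ coordinates. The metric coefficients are Lipschitz and Euclidean at the origin, and $\operatorname{dist}(x,y)\ge|x'|$. The symbols $|x|$, $D$ and $\Delta$ are Euclidean.

Given a height $h$, write $X=(x',z-h)\in\mathbb R^n$, so that points of $M\times\mathbb R$ are pairs $(X,t)$. The pair $(y,h)$ ranges over a small fixed neighbourhood $\mathcal N$ of $(y_0,k)$. Constants are uniform over $\mathcal N$ and, unless stated otherwise, independent of $u$.

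Let $b=\operatorname{div}(\nabla t/|\nabla t|)$. The level sets of $t$ are translates of one another in the normal chart, so $b(x)=-(n-1)\mathcal H(x',0)+O(t)$. Set
$$\kappa^\pm(x,z)=b(x)\pm nH(x,z).$$
Then (3) says that $\kappa^+(y_0,k)>0$ or $\kappa^-(y_0,k)>0$. The *reflection* $u\mapsto-u$, $H\mapsto-H(x,-z)$ exchanges these alternatives. It preserves both (4) and monotonicity.

Let $\Phi=t-w(X)$, with $w\in C^2$ and $|Dw|\le1$. Then
$$\Big|\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}-b+\Delta w\Big|\le E(w):=C|Dw|+C(|x|+|Dw|)|D^2w|.\tag{5}$$
Indeed, the divergence has the form $a^{ij}(x,D\Phi)\Phi_{ij}+c(x,D\Phi)$. Here $a^{ij}$ is Lipschitz, $c$ is Lipschitz in $D\Phi$, $c(x,dt)=b(x)$, and $a^{ij}(0,dt)$ is the projection onto the $X$-variables.

For a solution $u$, let $U=\{(x,z):x\in\Omega,\ z<u(x)\}$. By continuity, $\overline U\cap\{t=0\}=\{z\le u(x',0)\}$.

**Lemma 9.** *Suppose that $t-w$, restricted to $\overline U$, has a local extremum at a point with $t>0$ and $|Dw|\le1$. At a maximum, $\Delta w\ge\kappa^+-E(w)$. At a minimum, $\Delta w\le\kappa^-+E(w)$.*

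*Proof.* The point lies on the graph of $u$, whose mean curvature (the divergence of the outer normal of $U$) is $-nH$. Locally $U$ lies in a sublevel set, respectively a superlevel set, of $t-w$. At a contact point the smaller set has the larger mean curvature. Now use (5). ∎

**Lemma 10.** *For each $\tau\in(0,1)$ there are $\delta,R_0>0$ with the following property. Let $B=B_R(X_0)\subset\{|X|<R_0\}$, and suppose that $\overline U$ meets neither $B\times\{0\}$ nor $\overline B_{\tau R}(X_0)\times[0,\tau R]$. Then*
$$t\ge\delta\operatorname{dist}(X,\partial B)\quad\text{on }\overline U\cap(B\times[0,R]).$$
*If $\kappa^-\le Ct$, then $R_0$ can be taken independent of $\tau$.*

*Proof.* Put $s=|X-X_0|/R$ and $w=\delta R(s^{-n}-1)$ for $\tau\le s\le1$. Then $w\ge\delta R(1-s)$ and $\Delta w=2n\delta s^{-n-2}/R$. Moreover,
$$|D^2w|\le C\Delta w,\qquad |Dw|\le R\Delta w,\qquad w\le R^2\Delta w.$$
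Choose $\delta\le\tau$ so that $w\le\tau R$ and $|Dw|$ is small. For small $R_0$, independent of $\tau$, we get $E(w)\le\Delta w/2$.

A negative minimum of $t-w$ on $\overline U\cap\{\tau\le s\le1,\ t\le R\}$ would be attained where $\tau<s<1$ and $0<t<w$. There Lemma 9 gives $\Delta w\le2\kappa^-$. This is impossible once $n\delta/R_0>\sup\kappa^-$. If $\kappa^-\le Ct\le CR_0^2\Delta w$, it is impossible for small $R_0$, whatever $\delta$ is. For $s\le\tau$ the conclusion follows from $\delta\le\tau$. ∎

The next height estimate is the core of the argument.

**Proposition 11.** *Assume $\kappa^+(y_0,k)>0$. For each $\sigma\in(0,1)$ there is $r_0>0$, and for each $r<r_0$ there is $\theta>0$, such that the following holds. Let $(y,h)\in\mathcal N$ and let $u$ be a solution in $B_{100r}(y)$ with*

*(i) $u\le h$ on $\partial\Omega\cap B_{100r}(y)$, and $u\le h-K\operatorname{dist}(\cdot,y)$ on $\partial\Omega\cap B_r(y)$;*

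*(ii) $u\le h+10r$ on $\Omega\cap B_{\sigma r}(p)$, for some $p\in\partial\Omega\cap B_{10r}(y)$.*

*Then $u(y)\le h-\theta$.*

*Proof.* We measure heights from $h$, so that $h=0$. We may assume $\kappa^+\ge\kappa>0$ throughout the region considered.

**Step 1.** *There is $L$, depending on $\sigma$ but not on $r$, such that*
$$u\le-K|x'|+Lt\qquad\text{for }|x|\le r_1:=\frac r{10(L+2)}.\tag{6}$$

We apply Lemma 10 three times. First use the ball of radius $30r$ centred at $(x'(p),30r)$, for which (i) and (ii) give the hypotheses. The conclusion allows us to use the ball $B^*$ of radius $30r$ centred at $(0,30r)$.

Now let $\mathcal C=\{z\le-K|x'|\}$, a convex cone, and let $X\notin\mathcal C$ with $|X|\le r/10$. Let $X_*$ be the nearest point of $\mathcal C$ and $\nu=(X-X_*)/|X-X_*|$. Then $|X_*|\le r/10$, and the vertical component of $\nu$ is at least $1/\sqrt2$, because $K\le1$.

The ball of radius $r/4$ centred at $X_*+\frac r4\nu$ is disjoint from $\mathcal C$. By (i), it is therefore disjoint from $\overline U\cap\{t=0\}$. Its centre lies in $B^*$ at distance at least $r/20$ from $\partial B^*$. So Lemma 10 applies to it, and for some $\delta=\delta(\sigma)$ we obtain
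$$t\ge\delta\operatorname{dist}(X,\mathcal C)\ge\frac\delta{\sqrt2}(z+K|x'|)\quad\text{on }\overline U\cap\{|X|\le r/10,\ t\le r/4\}\text{ outside }\mathcal C.$$
This gives (6) with $L=2/\delta$.

**Step 2.** *The subgraph is close to the cylinder at a smaller scale.*

Let $\eta\in(0,1)$ be a small constant, fixed in Step 3 independently of $\sigma$ and $r$. Put $\Lambda=\max\{L+1,2/\eta\}$. On the half-ball $|x|\le r_1$, $t\ge0$, consider
$$v=-K|x|+\Lambda t\left(2(|x|/r_1)^\beta-1\right),\qquad0<\beta<1.$$
By (6), $u\le v$ on the boundary of the half-ball.

The gradient of $v$ is bounded in terms of $\Lambda$, so $\mathcal M$ is uniformly elliptic at $v$. The Hessian of $-K|x|$ is non-positive, with trace $-(n-1)K/|x|$. The Hessian of the other term is $O(\Lambda\beta/|x|)$. Hence
$$\mathcal Mv\le-\frac{c_\Lambda-C_\Lambda\beta}{|x|}+C_\Lambda,\qquad c_\Lambda>0.$$
Fix $\beta$ with $C_\Lambda\beta\le c_\Lambda/2$. At a positive maximum of $u-v$ we would have $nH(x,u)\le\mathcal Mv$. At such a point $v<u\le Lt$, so $H(x,u)$ is bounded. This is impossible if $r_0$ is small, and therefore $u\le v$.

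Put $r_2=4^{-1/\beta}r_1$ and $\zeta=-z$. We have proved that
$$t\le\eta(\zeta-K|x'|)\qquad\text{on }\overline U\cap\{|x|\le r_2\}.\tag{7}$$

**Step 3.** *The distance from the cylinder decays faster than quadratically.*

Let $r_3=Kr_2/2$ and $Z=\overline U\cap\{|x|\le r_2,\ \zeta\le r_3\}$. By (7), on the compact set $Z$ we have
$$|x|\le\zeta/K\le r_2/2,\qquad 0\le q:=\zeta^2-K^2|x'|^2\le\zeta^2.$$
With $A=\eta/r_3$, $\lambda=\zeta/r_3$ and $0<\gamma\le\frac12$, define
$$w=q\,F(\zeta),\qquad F=A(2\lambda^\gamma-\lambda)\ge0.$$
Since $\Delta q=0$ and $F''\le0$, at the points of $Z$ with $\zeta>0$ we have
$$\Delta w=4\zeta F'+qF''\le8A\gamma-4A\lambda.$$
Also $|Dw|\le CA\zeta\le C\eta$ and $|D^2w|\le CA$, with $C$ independent of $\gamma$. Thus $E(w)\le C(r_3+\eta)A\lambda$. Fix $\eta$ and $r_0$ so small that $|Dw|\le1$ and $E(w)\le4A\lambda$. Then take $\gamma=\min\{\frac12,\kappa/(16A)\}$. We obtain
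$$\Delta w+E(w)\le8A\gamma<\kappa.$$

On $Z\cap\{t=0\}$ we have $t\le w$. On $Z\cap\{\zeta=r_3\}$, inequality (7) gives $t\le\eta q/r_3=w$. A positive maximum of $t-w$ on $Z$ would thus be a local maximum on $\overline U$ with $t>0$, contrary to Lemma 9. Hence
$$t\le2A\zeta^2(\zeta/r_3)^\gamma\qquad\text{on }Z.\tag{8}$$

**Step 4.** *Conclusion.*

We use the non-degeneracy argument of the obstacle problem [4]. Let $a=\kappa/(8n)$, and choose $\rho\le r_3/2$ with $8A(2\rho/r_3)^\gamma<a$. Suppose that $u(y)>-\rho/2$. Then $U$ contains points $(X_1,t_1)$ with $X_1=(0,-\rho/2)$ and $t_1>0$ arbitrarily small.

So $t-a|X-X_1|^2$ has a positive maximum on $Z\cap\{|X-X_1|\le\rho\}$. It is not attained where $t=0$. By (8), it is not attained where $|X-X_1|=\rho$. Lemma 9 then gives $\kappa/4=2na\ge\kappa-Cr_0$, which is false for small $r_0$. The proposition follows with $\theta=\rho/2$. ∎

Two more lemmas will supply hypothesis (ii). The first is De Giorgi's density estimate (see [9, Ch. 5]), in a form valid up to the boundary.

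**Lemma 12.** *Assume (4). There is $c_0>0$ such that the following holds for small $\rho$ and $|h'-k|<1$. Let $Q'$ be a cube of side $\rho$ in the variables $x'$, and let $p$ be the centre of $Q'\times\{0\}$. If*
$$u\le h'\text{ on }Q'\times\{0\},\qquad\big|\{u>h'\}\cap(Q'\times(0,\rho))\big|\le c_0\rho^n,$$
*then $u\le h'+\rho$ on $\Omega\cap B_{\rho/8}(p)$.*

*Proof.* Otherwise $P=(x_1,h'+\rho)\in U$ for some $x_1\in\Omega\cap B_{\rho/8}(p)$. For $s\le\rho/4$, let $U_s$ be the intersection of $U$ with the coordinate ball of radius $s$ about $P$. Let $V(s)>0$ be its volume. The closure of $U_s$ does not meet $\{t=0\}$.

Extend the unit normal $(-\nabla u,1)/W$ independently of $z$. Its divergence is $-nH(x,u(x))$. By (4), this is bounded above on $U_s$, where $u>h'$. The divergence theorem bounds the area of the graph inside the ball by $C(V+V')$ for almost every $s$. The isoperimetric inequality then gives $V^{n/(n+1)}\le C(V+V')$.

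For small $\rho$ the term $CV$ is absorbed, and integration yields $V(\rho/4)\ge c\rho^{n+1}$. The hypothesis gives $V(\rho/4)\le Cc_0\rho^{n+1}$, a contradiction for small $c_0$. ∎

**Lemma 13.** *Assume (4). For every large integer $N$ there is $\sigma>0$ such that the following holds for small $r$. Let $u$ be a solution in $B_{4r}(y)$ with boundary values at most $h$. Let $Q$ be the cube of side $\ell=r/n$ centred at $x'=0$, and put*
$$g=\min\{1,(h+2r-u)^+/r\}.$$
*Then one of the following holds, with $C$ independent of $N$:*

*(A) $u\le h+3r$ on $\Omega\cap B_{\sigma r}(p)$ for some $p\in\partial\Omega\cap B_r(y)$;*

*(B) for some $\rho=\ell N^{-i}$ with $1\le i\le N^2$, the mean of $g$ over $Q\times(0,\rho)$ is at most $C/N$.*

*Proof.* Let $Y=\nabla u/W$. Since $|\nabla u|^2/W\ge|\nabla u|-1$,
$$-\langle Y,\nabla g\rangle\ge|\nabla g|-1/r\quad\text{a.e.}\tag{9}$$
Test (1) with $(\frac12-g)\chi$, where $\chi\ge0$ has compact support in $\Omega\cap B_{4r}(y)$. By (4), $(\frac12-g)H(x,u)\ge-C$. Therefore
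$$\int\chi|\nabla g|\le C\int(|\nabla\chi|+\chi/r).$$
Letting $\chi$ approximate the indicator function of $Q\times(0,\ell)$, we get $\int_{Q\times(0,\ell)}|\nabla g|\le Cr^{n-1}$.

The $N^2$ layers $Q\times(\rho/N,\rho)$, with $\rho=\ell N^{-i}$, are disjoint. On one of them the integral of $|\nabla g|$ is at most $Cr^{n-1}/N^2$. Divide this layer into boxes $P=Q'\times(\rho/N,\rho)$, with $Q'$ of side $\rho$. Let $g_P$ and $o_P$ be the means of $g$ and $|g-g_P|$ over $P$. By Poincaré's inequality, the average of the numbers $o_P$ is at most $C/N^2$.

If $g_P\le No_P$ for every box, then (B) follows, since $0\le g\le1$. Otherwise $g$ vanishes on at most the fraction $1/N$ of some box. Then $\{u>h+2r\}$ has measure at most $2\rho^n/N$ in the corresponding $Q'\times(0,\rho)$. Lemma 12 gives (A) with $\sigma=N^{-N^2}/(8n)$. ∎

*Proof of the main theorem.* After a reflection we may assume $\kappa^+(y_0,k)>0$. In addition, we may assume that $\kappa^-(y_0,k)<0$ in case (a), and that $H\ge0$ if $H$ has a sign in case (c). In case (b) we have $\kappa^-(y_0,k)>0$.

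Suppose that $\varphi_*-k$ is $K$-Lipschitz, is supported in a small ball about $y_0$, and is smaller than $\varepsilon/2$ in absolute value. Then $\varphi_*$ is a uniform limit of $\varepsilon$-admissible functions: multiply $\varphi_*-k$ by a constant less than $1$ and mollify. It therefore suffices to find such a $\varphi_*$ and $\alpha>0$ for which no smooth $\varphi$ with $|\varphi-\varphi_*|\le\alpha$ is solvable. We always take $\alpha\le r/2$ and $2\alpha<\theta$, with $\theta$ from Proposition 11. Write
$$\Pi_y=K\,(r-\operatorname{dist}(\cdot,y))^+.$$

**Case (a), and case (c) with $H\ge0$.** Take $\varphi_*=k+\Pi_{y_0}$ and $h=k+Kr+\alpha$. A solution with data $\varphi$ satisfies (i) at $y_0$, and $u(y_0)\ge h-2\alpha>h-\theta$. We reach a contradiction as soon as (ii) holds with $\sigma$ independent of $r$.

If $\Omega$ is bounded and $H\ge0$, then $u\le h$ by the maximum principle, so (ii) holds.

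In case (a), fix a small $R<\varepsilon/4$. Put $X_0=(0,R)$ and
$$w=a(R^2-|X-X_0|^2),\qquad a=\frac{|\kappa^-(y_0,k)|}{8n}.$$
A negative minimum of $t-w$ on $\overline U\cap(\overline B_R(X_0)\times[0,R])$ would be a local minimum on $\overline U$ with $t>0$. Lemma 9 would give $-2na\le\kappa^-+CR$, which is false for small $R$ and $\mathcal N$. Thus $t\ge w$ on this set. For $|x'|\le r\le R/2$ we have $w(x',r)\ge aRr$. So $u\le h+r$ whenever $|x'|\le r$ and $t<aRr$, which gives (ii).

**Case (b).** Choose $y_1\in\partial\Omega$ at distance $3r$ from $y_0$, and put
$$\varphi_*=k+\Pi_{y_0}-\Pi_{y_1},\qquad h=k+Kr+\alpha,\qquad h'=k-Kr-\alpha.$$
Fix a large $N$ and apply Lemma 13 at $y_0$. If (A) holds, Proposition 11 gives a contradiction at $y_0$, as before.

If (B) holds, the mean of $g$ is at most $C/N$ on some $Q'\times(0,\rho)$, with $Q'$ of side $\rho$. Since $g=1$ on $\{u<h'\}$, the reflected Lemma 12 gives $u\ge h'-r$ on $\Omega\cap B_{\sigma r}(p)$, for some $p\in\partial\Omega\cap B_r(y_0)$. The reflected Proposition 11 applies at $y_1$, because $\kappa^->0$. It gives $u(y_1)\ge h'+\theta$, whereas $u(y_1)\le h'+2\alpha$.

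This argument uses only the values of $u$ in $B_{110r}(y_0)$. Its constants are unchanged if $y_0$ is replaced by a nearby boundary point.

**Case (c) with $H$ non-decreasing.** Suppose that all $\varepsilon$-admissible data are solvable. Take a small smooth $\omega\ge0$, supported very near $y_0$, with $\omega(y_0)>0$ and $|\nabla\omega|\le K/100$. Let $u_0$ and $u_1$ be the solutions with data $k$ and $\varphi_1=k+\omega$. We shall find a place where $u_1$ satisfies (A), and put a peak there.

Let $Y_j=\nabla u_j/W_j$ and $H_j=H(x,u_j)$. For Lipschitz $\psi$ supported near $y_0$, define the flux
$$\mathcal F_j(\psi)=-\int_\Omega\big(\langle Y_j,\nabla\psi\rangle+nH_j\psi\big).$$
By (1), it depends only on $\psi|_{\partial\Omega}$. Concentrating $\psi$ near the boundary shows that $|\mathcal F_j(\psi)|\le\int_{\partial\Omega}|\psi|$.

We use the classical uniqueness argument (compare [6], [8]). The function $e=u_1-u_0-\omega$ vanishes on $\partial\Omega$. Test the difference of the two equations with $\operatorname{sgn}(e)(|e|-s)^+$ and let $s\to0$. Monotone and dominated convergence give
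$$\mathcal F_0(\omega)-\mathcal F_1(\omega)=\int_\Omega\Big(\langle Y_1-Y_0,\nabla(u_1-u_0)\rangle+n(H_1-H_0)(u_1-u_0)\Big).$$
The right side is positive, since $u_1-u_0$ is not constant. Hence
$$\mathcal F_1(\omega)<\int_{\partial\Omega}\omega.\tag{10}$$

Take a partition of unity $\{\chi_i\}$ on $\partial\Omega\cap\operatorname{supp}\omega$ with at most $Cr^{1-n}$ members. We require $\chi_i$ to be $C/r$-Lipschitz and supported in $B_{\ell/4}(y_i)$, with $y_i\in\partial\Omega\cap\operatorname{supp}\omega$. Apply Lemma 13 to $u_1$ at each $y_i$, with height $h_i=\varphi_1(y_i)+2Kr$.

Suppose that (B) holds at $y_i$. Regard $\chi=\omega\chi_i|_{\partial\Omega}$ as a function of $x'$, and let $\xi=(1-t/\rho)^+$. Since $g=1$ near the boundary, $\chi\xi g$ is a Lipschitz extension of $\chi$. Using (9), (B), $\rho\le r/N$ and $|\nabla(\chi\xi)|\le C/\rho$, we obtain
$$\mathcal F_1(\chi)\ge\int_\Omega\chi\xi|\nabla g|-\frac CNr^{n-1}.$$
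Here $C$ may depend on $u_1$, but not on $N$ or $r$. On each segment $x'=\text{const}$,
$$\int_0^\rho\xi\,|\partial_tg|\,dt\ge1-\frac1\rho\int_0^\rho g\,dt.$$
Using (B) again, $\mathcal F_1(\chi)\ge(1-Cr)\int_{\partial\Omega}\chi-Cr^{n-1}/N$. If (B) held at every $y_i$, summation would give
$$\mathcal F_1(\omega)\ge(1-Cr)\int_{\partial\Omega}\omega-\frac CN.$$
For a fixed large $N$ and all small $r$, this contradicts (10). Thus (A) holds at some $y_i$, with $\sigma$ independent of $r$.

Now set
$$\varphi_*=\max\{\varphi_1,\ h_i-K\operatorname{dist}(\cdot,y_i)\},\qquad h=h_i+\alpha.$$
The function $\varphi_*$ is $K$-Lipschitz and equals $\varphi_1$ outside $B_{3r}(y_i)$. It equals $h_i-K\operatorname{dist}(\cdot,y_i)$ on $B_r(y_i)$, and it is at most $h_i$ on $B_{100r}(y_i)$. So a solution $u$ with data $\varphi$, where $|\varphi-\varphi_*|\le\alpha$, satisfies (i) at $y_i$.

The comparison principle gives $u\le u_1+2Kr+\alpha$, so (A) implies (ii). Proposition 11 yields $u(y_i)\le h-\theta<\varphi(y_i)$. This contradiction completes the proof. ∎

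*Proof of Theorem 5.* Assume $\kappa^+(y_0,k)>0$.

Suppose first that $\kappa^-\le0$ on a neighbourhood of $(y_0,k)$ in $\partial\Omega\times\mathbb R$. Then $\kappa^-\le Ct$ nearby, because $H$ is Lipschitz in $x$. Take $\varphi=k-K\operatorname{dist}(\cdot,y_0)$ and $h=k$, and let $u$ be a solution near $y_0$.

Fix a small $R$ and the ball $B_R((0,R))$. By continuity of $u$, the hypotheses of Lemma 10 hold for some $\tau$. Its last assertion gives $\delta>0$ such that $u\le k+r$ whenever $|x'|\le r\le R/2$ and $t<\delta r/2$. So (i) and (ii) hold for all small $r$ with a fixed $\sigma$. Proposition 11 gives $u(y_0)<k$, a contradiction.

Otherwise there are points $(y,h)\in\partial\Omega\times\mathbb R$, arbitrarily near $(y_0,k)$, at which both $\kappa^+$ and $\kappa^-$ are positive. For large $j$ let $r_j=4^{-j}$, and choose boundary points with $\operatorname{dist}(y_j,y)=2^{-j}$ and $\operatorname{dist}(y_j',y_j)=3r_j$. Put
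$$\varphi=h+\sum_j(\Pi_{y_j}-\Pi_{y_j'}),$$
where the $j$-th term is formed with radius $r_j$. The balls $B_{110r_j}(y_j)$ are disjoint, so $\varphi$ is $K$-Lipschitz.

A solution near $y$ is bounded in a smaller neighbourhood. After modifying $H$ for large $|z|$, we may therefore assume (4). The argument of case (b), at $y_j$ with $j$ large and $\alpha=0$, gives a contradiction. ∎

## 4. Proof of the existence statements

In this section $\partial\Omega$ is smooth. A continuous function is called a *subsolution* if at each point it is touched from below by a $C^2$ function $w$ satisfying $\mathcal Mw\ge nH(x,w)$ nearby. Supersolutions are defined symmetrically. When $\partial_zH\ge0$, the strong maximum principle gives the comparison principle for these functions.

We use the following standard form of Perron's method. It rests on solvability in small geodesic balls and on the Korevaar–Simon interior gradient estimate. See [7, §2.8], [15] and [5, §§2–3], in particular Lemma 2.1 of [5] and the remark following it.

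**Proposition 14.** *Let $G\subset M$ be bounded and open, and let $H$ be smooth on $\overline G\times\mathbb R$ with $\partial_zH\ge0$. Suppose we are given non-empty families of bounded subsolutions and bounded supersolutions in $G$, each subsolution lying below each supersolution. Then some smooth solution of (1) in $G$ lies between the two families.*

The next two lemmas are versions of the barriers of Williams [16] and Serrin [12].

**Lemma 15.** *Let $\varphi\in\mathcal L$, let $\Gamma\subset\partial\Omega$ be compact, and let $m>0$. There are $r,c>0$ and functions $v_y^\pm$ on $\overline\Omega\cap B_r(y)$, continuous in $(x,y)$ for $y\in\Gamma$, such that*
$$\mp\mathcal Mv_y^\pm\ge m\ \text{ in }\Omega\cap B_r(y),\qquad c(|x'|+\sqrt t)\le\pm(v_y^\pm-\varphi)\le C(|x'|+\sqrt t)\le1.$$

*Proof.* Write $\varphi=\varphi_1+\varphi_2$, and choose $\operatorname{Lip}\varphi_2<L_1<L_2<K$. Let $\xi=D_{x'}\varphi_1(y)$. For small $r$,
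$$|\varphi(x)-\varphi(y)-\xi\cdot x'|\le L_1|x'|+Ct.$$
Define
$$v_y^\pm=\varphi(y)+\xi\cdot x'\pm\big(L_2^2|x'|^2+t/A\big)^{1/2}.$$
For any fixed $A$, the two-sided bounds hold when $r$ is small. Both graphs lie in $\{t=w\}$, where
$$w=A\big((z-\varphi(y)-\xi\cdot x')^2-L_2^2|x'|^2\big),\qquad\Delta w\ge2A\big(1-(n-1)L_2^2\big)>0.$$
The region $\{t<w\}$ lies above the graph of $v_y^+$ and below that of $v_y^-$. By (5), $\mp\mathcal Mv_y^\pm\ge\Delta w-b-E(w)$. Choose $A$ large, and then $r$ so small that $|Dw|\le1$ and $E(w)\le1$ on these graphs. ∎

Let $d$ be the distance to $\partial\Omega$ and $\pi$ the nearest-point projection. We work near a compact part of $\partial\Omega$.

**Lemma 16.** *Let $\Psi$ be smooth on $\partial\Omega$. Suppose that $nH(x,z)\ge-(n-1)\mathcal H(\pi x)-Cd(x)$ for $z\ge\min\Psi$. Then for large $\lambda$ and $0<\mu\le d_1:=1/(2\lambda)$, the function*
$$v=\Psi\circ\pi+\lambda^{-1}\log(1+d/\mu)$$
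*is a supersolution in $\{0<d<d_1\}$. It tends to $+\infty$ on $\{d=d_1\}$ as $\mu\to0$.*

*Proof.* Put $p=\lambda(d+\mu)\le1$. The logarithmic term has first and second derivatives $1/p$ and $-\lambda/p^2$ with respect to $d$. Also $\nabla(\Psi\circ\pi)\perp\nabla d$ and $1/p\le W\le C/p$. Hence
$$\mathcal Mv\le\Delta_Md+(C-c\lambda)p.$$
The result follows from $\Delta_Md=-(n-1)\mathcal H\circ\pi+O(d)$ and $d\le p$. ∎

*Proof of Theorem 6.* For the first assertion, fix $y_0\in\partial\Omega$. Use Lemma 15 with $m$ exceeding $n|H|$ on the range of the barriers. Apply Proposition 14 in $\Omega\cap B_{r/2}(y_0)$ to the families $v_y^\pm$, with $y\in\partial\Omega\cap B_{r/2}(y_0)$. They are separated by $\varphi$, and they force the value $\varphi(y)$ at each such $y$.

In the second assertion, the necessity of (2) follows from Theorem 5. Conversely, assume (2) and let $\varphi$ be continuous. Take $c_1>|\varphi|$ near $y_0$ and put
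$$v_0=c_1+A\big(r^2-\operatorname{dist}(\cdot,y_0)^2\big).$$
For $A$ large and then $r$ small, $v_0$ is a supersolution and $-v_0$ is a subsolution in $\Omega\cap B_r(y_0)$.

By (2) and monotonicity, Lemma 16 applies to every smooth $\Psi\ge\varphi$. For small $\mu$, the function $\min\{v_0,v\}$, extended by $v_0$, is a supersolution above $\varphi\circ\pi$. Reflection gives corresponding subsolutions below $\varphi\circ\pi$. The solution provided by Proposition 14 attains the values $\varphi$. ∎

*Proof of Theorem 7.* We start from a solution with infinite boundary values, as in Giusti's extremal case [8]. We then perturb $H$ periodically in $z$, so that arbitrarily high translates of this solution trap solutions between them.

Let $\bar d\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $d$ near $\partial\Omega$. For $0\le s\le1$ put
$$nH_s=\mathcal M\big(\log(\bar d+s)\big)=\operatorname{div}\frac{\nabla\bar d}{\sqrt{(\bar d+s)^2+|\nabla\bar d|^2}}.$$
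This is smooth on $\overline\Omega\times[0,1]$. Near the boundary,
$$nH_s=\frac{\Delta_Md}{(1+(d+s)^2)^{1/2}}-\frac{d+s}{(1+(d+s)^2)^{3/2}}.$$
Thus $nH_0=-(n-1)\mathcal H$ on $\partial\Omega$. The $s$-derivative of $nH_s$ is $-1$ at $d=s=0$, so there is $d_0>0$ such that $H_s\le H_0$ for $d,s\le d_0$.

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on $\{d\ge d_0\}$. Define
$$nH(x,z)=nH_0(x)+\chi(x)\sin\big(z-\log\bar d(x)\big).$$

Let $\varphi\in\mathcal L$, and let $T\in2\pi\mathbb Z$ be large. Let $S$ be a smooth, bounded, non-decreasing function equal to $\sin$ on $[-\frac32,\frac32]$. We first solve the monotone problem for
$$nH^T=nH_0+\chi\,S(z-T-\log\bar d).$$

Put $s=\exp(\max_{\overline\Omega}\varphi-T)$, and set
$$w^-=T-1+\log\bar d,\qquad w^+=T+1+\log(\bar d+s).$$
The function $w^-$ is a subsolution. For large $T$ we have $nH_s\le nH_0+\chi\sin1$ throughout $\Omega$, so $w^+$ is a supersolution. Moreover $w^+>\varphi$ on $\partial\Omega$.

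*Upper barriers.* Near the boundary $H^T=H_0$, so Lemma 16 applies to every smooth $\Psi\ge\varphi$. We take as supersolutions the functions $\min\{w^+,v\}$, with $\mu$ small, extended by $w^+$.

*Lower barrier.* Apply Lemma 15 with $\Gamma=\partial\Omega$ and $m=\sup_T\sup n|H^T|$. Set
$$v^-(x)=\sup\{v_y^-(x):y\in\partial\Omega,\ \operatorname{dist}(x,y)<r\}.$$
Taking $y=\pi x$ shows that $\varphi-C\sqrt d\le v^-\le\varphi$. On the other hand, $v_y^-(x)\le\varphi(x)-c'$ for a fixed $c'>0$ whenever $\operatorname{dist}(x,y)\ge r/2$. So in a layer $\{d\le d_2\}$ independent of $T$, the supremum is attained with $\operatorname{dist}(x,y)<r/2$. There $v^-$ is a continuous subsolution with boundary values $\varphi$.

For large $T$ we have $w^->v^-$ on $\{d_2/2\le d\le d_2\}$. Therefore $\max\{w^-,v^-\}$, extended by $w^-$, is a bounded subsolution in $\Omega$ with boundary values $\varphi$. By comparison, it lies below all the upper barriers.

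Proposition 14 now gives $u_T\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ with
$$\mathcal Mu_T=nH^T(x,u_T),\qquad u_T|_{\partial\Omega}=\varphi,\qquad w^-\le u_T\le w^+.$$
On the support of $\chi$, and for large $T$,
$$-1\le u_T-T-\log\bar d\le1+\log(1+s/\bar d)\le\tfrac32.$$
Since $T\in2\pi\mathbb Z$, it follows that $H^T(x,u_T)=H(x,u_T)$ throughout $\Omega$. Hence $u_T$ solves the original problem. Finally, $u_T\ge w^-\to+\infty$ in $\Omega$ as $T\to\infty$, so infinitely many of these solutions are distinct. ∎
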